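\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Henkin measures on totally null sets]{An elementary construction of
Drury-Arveson Henkin measures on totally null sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Drury-Arveson space, Henkin measure, representing measure, totally null set}
\subjclass[2020]{Primary 46E22; Secondary 47A13}

\begin{document}

\begin{abstract}
  We give a short proof of Hartz's theorem that, for $d \ge 2$, some totally null
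  subset of the unit sphere in $\bC^d$ supports a probability measure which is Henkin
  for the multiplier algebra of the Drury-Arveson space. The proof treats all
  dimensions at once and uses neither capacities, nor peak sets, nor
  asymptotic estimates.
\end{abstract}

\maketitle

\section{Introduction}

Write $\bB_d$ for the open unit ball of $\bC^d$, $\bS_d$ for its boundary, and
$A(\bB_d)$ for the algebra of continuous functions on $\overline{\bB_d}$ that are
holomorphic in $\bB_d$. A \emph{representing measure for the origin} is a Borel
probability measure $\tau$ on $\bS_d$ such that
\begin{equation*}
  \int_{\bS_d} f \, d\tau = f(0) \qquad (f \in A(\bB_d)),
\end{equation*}
and a compact subset of $\bS_d$ is \emph{totally null} if every such $\tau$ gives it
mass zero. The classical \emph{Henkin measures} are the measures on $\bS_d$ for which
integration on $A(\bB_d)$ has a weak-$*$ continuous extension to $H^\infty(\bB_d)$.
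By the work of Henkin and of Cole and Range, each of them is absolutely continuous with
respect to a representing measure for the origin \cite[Chapter 9]{Rudin}. In
particular, they all vanish on totally null sets.

In the theory of commuting row contractions, the place of $H^\infty(\bB_d)$ is taken by
the multiplier algebra $\cM_d$ of the Drury-Arveson space $H^2_d$, and that of
$A(\bB_d)$ by the closure $\cA_d$ of the polynomials in $\cM_d$. Following Clou\^atre
and Davidson \cite{CD}, one calls a measure $\mu$ on $\bS_d$ \emph{$\cA_d$-Henkin} if
some weak-$*$ continuous functional on $\cM_d$ agrees on $\cA_d$ with integration
against $\mu$. These measures determine which commuting row contractions have a
weak-$*$ continuous $\cM_d$-functional calculus \cite{CDa}. It was conjectured in
\cite[Conjecture 5.1]{CD} that they are just the classical Henkin measures. Hartz
\cite[Theorem 1.3]{Hartz} disproved this in the following strong form.

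\begin{thm}[Hartz]
  \label{thm:main}
  For every integer $d \ge 2$, there is an $\cA_d$-Henkin Borel probability measure on
  $\bS_d$ with totally null support.
\end{thm}

The essential case is $d=2$, where Hartz argues as follows. Composition with
$2 z_1 z_2$ embeds a weighted Dirichlet space on the disc into $H^2_2$, and Stirling's
formula gives the size of the weights. The middle-third Cantor set has positive Riesz
capacity of degree $1/2$, so by the Fourier description of Riesz energy it carries a
measure which acts boundedly on this Dirichlet space. That measure is lifted to the
sphere. The support of the lift is totally null by the Rudin-Carleson theorem and the
characterization of totally null sets as peak sets. A further argument passes to higher
dimensions. More recently, Chalmoukis and Hartz \cite{CH} developed a potential theory
for $H^2_d$ and identified the $\cA_d$-Henkin measures as those which are absolutely
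continuous with respect to a probability measure of finite energy. To deduce Theorem
\ref{thm:main} from this, one still has to place a measure of finite energy on a totally
null set.

This note gives a proof of Theorem \ref{thm:main} that needs none of these tools. We
multiply the real circle $\{(\cos t, \sin t, 0, \ldots, 0)\}$ by a Lebesgue null set of
unimodular scalars. Averaging over the real circle damps the contribution of degree $n$
by the factor
\begin{equation}
  \label{eqn:cn}
  c_n = \frac{1}{2\pi} \int_0^{2\pi} \cos^n t \, dt .
\end{equation}
The main observation is that the rate of decay of $c_n$ is irrelevant. As soon as
$c_n \to 0$, a suitable null set is obtained by repeatedly discarding half of the
unit circle, and the only estimate needed is Bessel's inequality. Total nullity is then
checked directly from the definition.

Two features of the proof are taken from \cite{Hartz}: the measure is fibered over a
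singular measure on the circle by a quadratic polynomial, and it is shown to be
$\cA_d$-Henkin by representing it by a vector of $H^2_d$. Our polynomial
$z_1^2 + \dots + z_d^2$ is, for $d=2$, Hartz's $2 z_1 z_2$ in different orthonormal
coordinates. It was used to study cyclic vectors in $H^2_d$ by Aleman, Perfekt,
Richter, Sundberg and Sunkes \cite[Section 4]{APRSS}. The computation of the norm of the
representing vector by a double integral is the usual energy computation; compare
\cite[Lemma 4.7]{APRSS} and \cite[Section 2]{CH}. Finally, Lemma \ref{lem:circle} below
is a Cantor type construction of a classical kind, and we claim no novelty for it. Much
finer results about Fourier coefficients of measures with null support go back to
Ivashev-Musatov; see \cite{Korner}. Our point is that this soft lemma suffices.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:construction} contains the
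whole proof.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The Drury-Arveson space}

The space $H^2_d$ is the Hilbert space of holomorphic functions on $\bB_d$ in which the
monomials $z^\alpha$ are an orthogonal basis with
$\|z^\alpha\|^2 = \alpha!/|\alpha|!$; see \cite{Arveson}. Thus the spaces $\cP_n$ of
homogeneous polynomials of degree $n$ are mutually orthogonal. Since
$\langle z,w \rangle^n = \sum_{|\alpha| = n} \frac{n!}{\alpha!} \overline{w}^\alpha z^\alpha$,
we have
\begin{equation}
  \label{eqn:reproducing}
  \big\langle p, \langle \cdot, w \rangle^n \big\rangle_{H^2_d} = p(w)
  \qquad (p \in \cP_n, \ w \in \bC^d).
\end{equation}

A multiplier $\varphi \in \cM_d$ is identified with the operator
$M_\varphi : f \mapsto \varphi f$, and $\cM_d$ inherits its norm and its weak-$*$
topology from $B(H^2_d)$. For each $g \in H^2_d$, the functional
$\varphi \mapsto \langle M_\varphi 1, g \rangle_{H^2_d}$ is therefore weak-$*$
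continuous. As in any reproducing kernel Hilbert space containing the constants, the
multiplier norm dominates the supremum norm, so $\cA_d \subset A(\bB_d)$.

\subsection{Measures on the circle}

Let $m$ be normalized Lebesgue measure on the unit circle $\bT$. For a measure $\sigma$
on $\bT$, put $\widehat\sigma(n) = \int_\bT \zeta^{-n} \, d\sigma(\zeta)$. If
$F \subset \bT$ is compact and $m(F) > 0$, then $m_F$ denotes the probability measure
with density $1_F / m(F)$. Bessel's inequality for this density reads
\begin{equation}
  \label{eqn:bessel}
  \sum_{n=1}^\infty |\widehat{m_F}(n)|^2 \le \frac{1}{m(F)} .
\end{equation}

\section{Construction of the measure}
\label{sec:construction}

We first choose the scalars by which the real circle will be multiplied.

\begin{lem}
  \label{lem:circle}
  Let $(c_n)$ be any sequence of non-negative numbers tending to $0$. Then some Borel
  probability measure $\sigma$ on $\bT$ with Lebesgue null support satisfies
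  \begin{equation*}
    I(\sigma) := \sum_{n=1}^\infty c_n |\widehat\sigma(n)|^2 \le 1 .
  \end{equation*}
\end{lem}

\begin{proof}
  Suppose that $F$ is a finite union of non-overlapping closed arcs and that
  $I(m_F) < 1$. Cut each arc into $2N$ equal closed pieces, and let $F_N$ be the union
  of the odd-numbered pieces, so that $m(F_N) = m(F)/2$. Each discarded piece is a
  rotation of the preceding piece through an angle of at most $\pi/N$, whence
  $|\widehat{m_{F_N}}(n) - \widehat{m_F}(n)| \le \pi n/N$ for $n \ge 1$. By
  \eqref{eqn:bessel}, for every $M$,
  \begin{equation*}
    I(m_{F_N}) \le \sum_{n=1}^M c_n |\widehat{m_{F_N}}(n)|^2
    + \frac{2}{m(F)} \sup_{n > M} c_n .
  \end{equation*}
  Letting first $N \to \infty$ and then $M \to \infty$ gives
  $\limsup_N I(m_{F_N}) \le I(m_F)$. So $I(m_{F_N}) < 1$ for some $N$.

  Since $I(m) = 0$, we can iterate this step starting from $\bT$. We obtain compact sets
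  $E_1 \supset E_2 \supset \cdots$ with $m(E_k) = 2^{-k}$ and $I(m_{E_k}) < 1$. Let
  $\sigma$ be the weak-$*$ limit of a subsequence of $(m_{E_k})$. It is a probability
  measure supported in the null set $\bigcap_k E_k$, and $I(\sigma) \le 1$ by Fatou's
  lemma.
\end{proof}

The numbers $c_n$ in \eqref{eqn:cn} are non-negative (they vanish for odd $n$), and they
tend to $0$ by dominated convergence. Fix a measure $\sigma$ given by Lemma
\ref{lem:circle} for this sequence, and call its support $E$. For $d \ge 2$, define
\begin{equation*}
  h : E \times [0, 2\pi] \to \bS_d, \qquad
  h(\zeta, t) = \zeta \, (\cos t, \sin t, 0, \ldots, 0),
\end{equation*}
and let $\mu$ be the image of the probability measure $\sigma \times \frac{dt}{2\pi}$
under $h$. The support of $\mu$ lies in the compact set $X = h(E \times [0,2\pi])$, so
Theorem \ref{thm:main} follows from the next two lemmas.

\begin{lem}
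  \label{lem:null}
  If $\tau$ is a representing measure for the origin, then $\tau(X) = 0$.
\end{lem}

\begin{proof}
  The polynomial $q(z) = z_1^2 + \dots + z_d^2$ satisfies $|q| \le 1$ on $\bS_d$, and
  $q(X) = \{\zeta^2 : \zeta \in E\}$ is a compact Lebesgue null subset of $\bT$. Given
  $\delta > 0$, choose a continuous function $u \ge 0$ on $\bT$ with $u = 1$ on $q(X)$
  and $\int u \, dm < \delta$. By the Weierstrass theorem, there is a polynomial
  $p \in \bC[z]$ with $u \le \Re p \le u + \delta$ on $\bT$. Then $\Re p \ge 1$ on
  $q(X)$, and $\Re p \ge 0$ on the closed disc by the minimum principle. Therefore
  \begin{equation*}
    \tau(X) \le \int_{\bS_d} \Re (p \circ q) \, d\tau = \Re p(0)
    = \int_\bT \Re p \, dm < 2 \delta . \qedhere
  \end{equation*}
\end{proof}

\begin{lem}
  \label{lem:henkin}
  There is $g \in H^2_d$ such that
  $\int \varphi \, d\mu = \langle M_\varphi 1, g \rangle_{H^2_d}$ for all
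  $\varphi \in \cA_d$. In particular, $\mu$ is $\cA_d$-Henkin.
\end{lem}

\begin{proof}
  For $n \ge 0$, define $g_n \in \cP_n$ by
  $g_n(z) = \int \langle z,w \rangle^n \, d\mu(w)$. Integrating
  \eqref{eqn:reproducing} yields
  \begin{equation}
    \label{eqn:gn}
    \langle p, g_n \rangle_{H^2_d} = \int p \, d\mu \qquad (p \in \cP_n).
  \end{equation}
  Take $p = g_n$. Since
  $\langle h(\zeta,s), h(\eta,t) \rangle = \zeta \overline{\eta} \cos(s-t)$, we get
  \begin{equation*}
    \|g_n\|^2 = \iint \langle z,w \rangle^n \, d\mu(w) \, d\mu(z)
    = c_n |\widehat\sigma(n)|^2 .
  \end{equation*}
  The $g_n$ are orthogonal and $I(\sigma) \le 1$, so $g = \sum_{n \ge 0} g_n$ converges
  in $H^2_d$. By \eqref{eqn:gn}, the asserted identity holds for homogeneous
  polynomials. Both of its sides are linear in $\varphi$ and continuous in the
  multiplier norm, so it holds on $\cA_d$.
\end{proof}

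\begin{rem}
  Although $\mu$ is singular to every representing measure for the origin, it can be
  made as close to one as we please in the dual of $H^2_d$. Given $\varepsilon > 0$,
  apply Lemma \ref{lem:circle} to $(c_n/\varepsilon^2)$ instead of $(c_n)$. Then
  $\|g - 1\| \le \varepsilon$, because $g_0 = 1$, and hence
  \begin{equation*}
    \Big| \int \varphi \, d\mu - \varphi(0) \Big|
    \le \varepsilon \|\varphi\|_{H^2_d} \qquad (\varphi \in \cA_d).
  \end{equation*}
\end{rem}

\end{document}
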